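\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\rest}{\restriction}
\newcommand{\pcf}{\operatorname{pcf}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Refl}{\operatorname{Ref}}
\newcommand{\BB}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\title[Finite upper bounds]{Finite upper bounds on coloring numbers from hypotheses on small cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kojman bounded the coloring number of a graph of infinite list-chromatic number $\kappa$ by $\beth_\omega(\kappa)$. Shelah showed that whether a finite tower suffices is a problem about large almost disjoint families. We prove a theorem of Silver type for such families. It yields the bound $\beth_2(\kappa)^{++}$, for graphs of every size, from a reflection principle about the single cardinal $\beth_2(\kappa)^+$. In particular, dense ideals on $\omega_2$ and $\omega_3$, with the GCH at $\aleph_0$ and $\aleph_1$, imply that countably list-colorable graphs have coloring number at most $\aleph_4$, with no assumption on singular cardinals.

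We also prove that a Prikry-type forcing which factors at the cardinals involved cannot produce the pcf configuration needed for a lower bound. The problem in ZFC alone remains open.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{list-chromatic number} of a graph is the least $\kappa$ such that, whenever every vertex is given a list of $\kappa$ colors, a proper coloring can be chosen from the lists. Its \emph{coloring number} is the least $\kappa$ such that, in some well-ordering of the vertices, each vertex has fewer than $\kappa$ earlier neighbors.

For finite graphs Alon \cite{A} bounded the second number by an exponential function of the first. For infinite list-chromatic number $\kappa$, the GCH gives the bound $\kappa^{++}$ \cite{EH}, and even $\kappa^+$ \cite{Kom}. Kojman \cite{Koj} obtained $(2^\kappa)^+$ from weak forms of the Singular Cardinals Hypothesis, and $\beth_\omega(\kappa)$ in ZFC from Shelah's Revised GCH theorem \cite{Sh460}. He asked whether the last bound can be lowered.

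Shelah \cite{Sh1052} related this question to the following statement. A \emph{$\kappa$-family} is a family of sets whose pairwise intersections have size less than $\kappa$.
\begin{itemize}
\item[$\oplus(\kappa,\partial)$] For all $\mu\ge\partial$, every $\kappa$-family $\mathcal A\subseteq[\mu]^\partial$ has at most $\mu$ members.
\end{itemize}
He showed that a ZFC bound by a finite tower would prove $\oplus(\kappa,\beth_m(\kappa))$ for a fixed finite $m$, so that such a bound is hard to obtain. He also suggested that these statements are somewhat more likely to fail consistently. The evidence is Gitik's model \cite{Git} in which a countable set has uncountable $\pcf$.

As far as we know, all earlier finite bounds assume something about the singular cardinals below the size of the graph. Our results are these.
\begin{enumerate}
\item In ZFC, a natural covering property never fails for the first time because of a large $\kappa$-family. The first failure always yields a hypergraph of large chromatic number whose small parts are countably chromatic (Theorem \ref{silver}).
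\item Hence a hypothesis on $\beth_2(\kappa)^+$ alone implies $\oplus(\kappa,\beth_2(\kappa)^+)$ and bounds the coloring number by $\beth_2(\kappa)^{++}$ (Theorem \ref{bound}). For $\kappa=\aleph_0$ this hypothesis holds in a model of Eskew and Hayut \cite{EsH}, and it survives every extension that adds no subset of $\omega_3$ (Corollary \ref{dense}).
\item The pcf form of $\neg\oplus(\kappa,\kappa^{++})$ cannot be obtained by a Prikry-type forcing which factors at the witnessing cardinals. The same holds for $\neg\oplus(\kappa,\kappa^+)$ when $\cf\kappa>\aleph_0$ (Theorem \ref{prikry}).
\end{enumerate}

\subsection{Description of the method}

A \emph{hypergraph} on a set $S$ is a family $H$ of subsets of $S$, called edges, each with at least two elements. A set is \emph{independent} if it includes no edge, and $\chi(H)$ is the least number of independent sets that cover $S$. We write $H\rest X$ for the hypergraph $H\cap\mathcal P(X)$ on $X$. Call $H$ \emph{$\theta$-tame} if $\chi(H\rest X)\le\aleph_0$ whenever $|X|\le\theta$.

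Fix infinite cardinals
\begin{equation}\label{par}
\kappa,\qquad \theta=\theta^\kappa,\qquad \sigma=\sigma^\theta,\qquad \partial=\sigma^+.
\end{equation}
Then $\kappa<\theta$, $2^\theta\le\sigma$ and $\partial^\theta=\partial$. The smallest choice is $\theta=2^\kappa$ and $\partial=\beth_2(\kappa)^+$.

\begin{definition}
For a function $f$ on $\partial$ and a set $\mathcal P$ of functions, let
\[H(f,\mathcal P)=\{Y\in[\partial]^\kappa: f\rest Y\notin\mathcal P\}.\]
\begin{itemize}
\item[$\Cov(\mu)$] There is $\mathcal P$ with $|\mathcal P|\le\mu$ such that $\chi(H(f,\mathcal P))\le\sigma$ for every $f:\partial\to\mu$.
\item[$\Refl$] Every $\theta$-tame hypergraph on $\partial$ with edges of size at most $\kappa$ has chromatic number at most $\sigma$.
\end{itemize}
\end{definition}

We prove $\Cov(\mu)$ by induction on $\mu$. The plan comes from Shelah's proofs of the Revised GCH \cite{Sh460}; see also Eisworth \cite{Eis}. One takes a function that is minimal in the manner of Galvin and Hajnal \cite{GH}, codes ordinals by functions below it, and applies the inductive hypothesis at each coordinate.

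In those proofs each step uses up an ideal of a certain completeness, so infinitely many cardinals are needed. This is the source of $\beth_\omega$. Our induction carries a chromatic number instead, and $\Refl$ extracts a new ideal from it at each step.

Theorem \ref{prikry} has a different proof. We attach an ordinal to each coordinate by means of a Boolean ultrapower (see \cite{FH} for these in the setting of Prikry-type forcing). A counterexample would force these ordinals to decrease too often.

\subsection{What is left open}

We do not decide whether $\oplus(\kappa,\beth_m(\kappa))$ is a theorem of ZFC for some $m$. The principle $\Refl$ is not one, since it fails in $L$ by \cite{Sh347}.

Nor does Theorem \ref{prikry} cover all forcings. For instance, it says nothing about a witnessing cardinal $\nu^+$ when the part of the forcing that blows up the power of $\nu$ has only the $\nu^{++}$-chain condition. Its conclusion is trivial for $\partial=\aleph_1$, which is the size occurring in Gitik's theorem.

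The two theorems do show that the lower bound is hard as well. A proof that Kojman's bound is optimal has to depend on the combinatorics of the small cardinals, and it cannot use the usual factorization of Prikry-type forcing at the cardinals that witness the failure.

\section{Proofs}

\noindent\textbf{Convention.} Until Definition \ref{ptype}, the cardinals $\kappa,\theta,\sigma,\partial$ are as in \eqref{par}.

\begin{theorem}\label{silver}
Let $\mu\ge\partial$ be a cardinal, and suppose that $\Cov(\nu)$ holds for every cardinal $\nu\in[\partial,\mu)$. Then there is $\mathcal P$ with $|\mathcal P|\le\mu$ such that for every $f:\partial\to\mu$, either $\chi(H(f,\mathcal P))\le\sigma$ or $H(f,\mathcal P)$ is $\theta$-tame.
\end{theorem}

Suppose that $\mathcal A\subseteq[\mu]^\partial$ is a $\kappa$-family of size $\mu^+$ and $|\mathcal P|\le\mu$. Then some $A\in\mathcal A$ includes no set of size $\kappa$ that is the range of a member of $\mathcal P$. For an injective enumeration $f$ of $A$ we get $H(f,\mathcal P)=[\partial]^\kappa$, and both alternatives fail. So by Theorem \ref{silver}, $\Cov$ already fails below $\mu$.

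\begin{theorem}\label{bound}
Assume $\Refl$. Then:
\begin{enumerate}
\item[(a)] $\Cov(\mu)$ holds for every cardinal $\mu\ge\partial$.
\item[(b)] $\oplus(\kappa,\partial)$ holds.
\item[(c)] Every graph of list-chromatic number at most $\kappa$ has coloring number at most $\partial^+$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{silver}]
Suppose that there is no such $\mathcal P$, and let $\lambda=\mu^+$.

\smallskip
$(*)_1$ There are $f_\xi:\partial\to\mu$ and $H_\xi\subseteq[\partial]^\kappa$, for $\xi<\lambda$, such that:
\begin{enumerate}
\item[(a)] $\chi(H_\xi)>\sigma$, and $H_\xi$ is not $\theta$-tame;
\item[(b)] if $\eta<\xi$ and $Y\in H_\xi$, then $f_\eta\rest Y\ne f_\xi\rest Y$.
\end{enumerate}

At stage $\xi$ the set $\mathcal P^\xi=\{f_\eta\rest Y:\eta<\xi,\ Y\in[\partial]^\kappa\}$ has size at most $\mu$. Let $f_\xi$ witness that it is not as in the theorem, and put $H_\xi=H(f_\xi,\mathcal P^\xi)$.

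\smallskip
$(*)_2$ We may assume that there are $X\in[\partial]^{\le\theta}$ and a hypergraph $K$ on $X$ such that $\chi(K)>\aleph_0$ and $H_\xi\rest X=K$ for all $\xi$.

Each $\xi$ has such a pair $(X,K)$. There are at most $\partial^\theta\cdot2^{\theta^\kappa}=\partial$ pairs, and $(*)_1$ passes to subsequences.

\smallskip
Let $J$ consist of the countable unions of $K$-independent subsets of $X$. It is a proper countably complete ideal on $X$. For ordinal functions $u,g$ on $A\subseteq X$, write $u<_Jg$ if $\{i\in A:u(i)\ge g(i)\}\in J$. Call $g$ \emph{wide on $A$} if there are functions $u_\xi<_Jg$ on $A$, for $\xi<\lambda$, such that
\[\{i\in A:u_\eta(i)=u_\xi(i)\}\in J\qquad\text{whenever }\eta\ne\xi.\]

By $(*)_1$(b), the subset of $X$ on which $f_\eta$ and $f_\xi$ agree is $K$-independent. So the constant function $\mu$ is wide on $X$. As $<_J$ is well-founded on functions with domain $X$, there is $h:X\to\mu+1$ that is wide on $X$, while no $g<_Jh$ is wide on $X$. Fix $\langle u_\xi:\xi<\lambda\rangle$ witnessing that $h$ is wide, and let
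\[J^*=\{A\subseteq X:\text{some }g<_Jh\rest A\text{ is wide on }A\}.\]

\smallskip
$(*)_3$ $J^*$ is a proper ideal containing $J$.

Every function is wide on a member of $J$. Witnesses can be restricted to subsets, and witnesses on two disjoint sets can be glued. Finally, $X\notin J^*$ by the choice of $h$.

\smallskip
$(*)_4$ Outside a set in $J^*$, $h(i)$ is a cardinal greater than $\partial$.

Let $A=\{i:h(i)\le\partial\}$. There are at most $\partial^\theta<\lambda$ functions from $A$ to $\partial+1$, so $\min(u_\eta,\partial)$ and $\min(u_\xi,\partial)$ coincide on $A$ for some $\eta\neq\xi$. Since $u_\eta,u_\xi<_Jh$, the functions $u_\eta$ and $u_\xi$ agree on $A$ outside a set in $J$. Hence $A\in J$.

On the set where $h(i)$ is not a cardinal, the function $i\mapsto|h(i)|$ lies below $h$. It is wide there, as we see by composing the $u_\xi$ with bijections $h(i)\to|h(i)|$. So this set is in $J^*$.

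\smallskip
$(*)_5$ There is $g<_Jh$ such that for every $\alpha<\mu$,
\[E_\alpha:=\{i\in X:u_\alpha(i)\ge g(i)\}\in J^*.\]

Fix $\alpha<\mu$. Suppose that $\{i:u_\eta(i)<u_\alpha(i)\}\notin J^*$ for $\lambda$ many $\eta$. As $2^\theta<\lambda$, this set is the same set $A$ for $\lambda$ many $\eta$. Then $u_\alpha$ is wide on $A$. But $u_\alpha<_Jh$, so $A\in J^*$, a contradiction.

Thus $\{i:u_\eta(i)\le u_\alpha(i)\}\in J^*$ for all but at most $\mu$ indices $\eta$. Choose $\eta<\lambda$ for which this holds for all $\alpha<\mu$, and let $g=u_\eta$.

\smallskip
Let $B$ be the set of $i\in X$ such that $h(i)$ is a cardinal above $\partial$ and $g(i)<h(i)$. Then $X\setminus B\in J^*$. For $i\in B$ put
\[\mu_i=\max(|g(i)+1|,\partial).\]
We have $\mu_i<h(i)\le\mu$, so $\Cov(\mu_i)$ holds. Hence there is $\mathcal P_i$ of size at most $\mu_i$ such that $\chi(H(f,\mathcal P_i))\le\sigma$ for every $f:\partial\to g(i)+1$. We apply this to the functions
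\[f^i_\xi(k)=\min\bigl(u_{f_\xi(k)}(i),\,g(i)\bigr)\qquad(k<\partial).\]

\smallskip
$(*)_6$ For every $\xi<\lambda$ there are $Y\in H_\xi$ and $E\in J^*$ such that $f^i_\xi\rest Y\in\mathcal P_i$ for all $i\in B$, and $E_{f_\xi(k)}=E$ for all $k\in Y$.

For $i\in B$ choose $d_i:\partial\to\sigma$ such that $f^i_\xi\rest Y\in\mathcal P_i$ whenever $Y\in[\partial]^\kappa$ and $d_i$ is constant on $Y$. Color $k<\partial$ by the pair
\[\bigl(\langle d_i(k):i\in B\rangle,\ E_{f_\xi(k)}\bigr).\]
There are at most $\sigma^\theta\cdot2^\theta=\sigma$ colors. Since $\chi(H_\xi)>\sigma$, some edge $Y$ of $H_\xi$ is monochromatic. This proves $(*)_6$.

\smallskip
There are at most $\partial^\kappa\cdot2^\theta<\lambda$ pairs $(Y,E)$, so one pair serves for all $\xi$ in a set $S\in[\lambda]^\lambda$. Let $A=B\setminus E$. Then $A\notin J^*$. For $\xi\in S$ and $i\in A$ let
\[v_\xi(i)=f^i_\xi\rest Y\in\mathcal P_i.\]

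Take $\eta<\xi$ in $S$. By $(*)_1$(b) there is $k\in Y$ such that $\alpha=f_\eta(k)$ and $\beta=f_\xi(k)$ are different. Since $E_\alpha=E_\beta=E$, for every $i\in A$ we have $f^i_\eta(k)=u_\alpha(i)$ and $f^i_\xi(k)=u_\beta(i)$. Therefore
\[\{i\in A:v_\eta(i)=v_\xi(i)\}\subseteq\{i:u_\alpha(i)=u_\beta(i)\}\in J.\]
Identify $\mathcal P_i$ with a subset of $\mu_i$. The $v_\xi$ then show that $i\mapsto\mu_i$ is wide on $A$. This function lies below $h$, so $A\in J^*$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Clause (a) follows from Theorem \ref{silver} by induction on $\mu$, because under $\Refl$ the second alternative implies the first. For the other clauses we use the following consequence of (a).

\smallskip
$(*)_1$ For every cardinal $\mu\ge\partial$ there is $\mathcal Q\subseteq[\mu]^\kappa$ of size at most $\mu$ such that each member of $[\mu]^\partial$ includes a member of $\mathcal Q$.

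Let $\mathcal P$ witness $\Cov(\mu)$, and let $\mathcal Q$ consist of those members of $[\mu]^\kappa$ that are ranges of functions in $\mathcal P$. If $f:\partial\to\mu$ is injective, then $H(f,\mathcal P)$ has an independent set of size $\partial$. Any subset $Y$ of this set of size $\kappa$ has $f[Y]\in\mathcal Q$.

\smallskip
A member of $\mathcal Q$ is included in at most one member of a $\kappa$-family, so (b) follows.

For (c) we use the filtration argument of \cite{EH,Koj}. Let $G$ have list-chromatic number at most $\kappa$.

\smallskip
$(*)_2$ Any $\kappa$ vertices have fewer than $2^\kappa$ common neighbors.

Otherwise give these vertices pairwise disjoint lists of size $\kappa$. Assign the $2^\kappa$ transversals of these lists to distinct common neighbors, as their lists. Every coloring of the first $\kappa$ vertices then exhausts the list of a common neighbor.

\smallskip
For a set $S$ of vertices, let $F(S)$ be the set of vertices with at least $\partial$ neighbors in $S$. By $(*)_1$ and $(*)_2$ we have $|F(S)|\le|S|+\partial$.

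We now induct on the number $\lambda$ of vertices, the case $\lambda\le\partial$ being trivial. List the vertices as $\langle v_\alpha:\alpha<\lambda\rangle$. Let $V_0=\emptyset$ and
\[V_{\alpha+1}=V_\alpha\cup F(V_\alpha)\cup\{v_\alpha\},\]
and take unions at limits. Then $|V_\alpha|\le|\alpha|+\partial<\lambda$.

If $\delta$ is a limit and $v\notin V_\delta$, then $v$ has fewer than $\partial$ neighbors in each $V_\alpha$ with $\alpha<\delta$. So it has at most $\partial$ neighbors in $V_\delta$. The sets $V_{\delta+\omega}\setminus V_\delta$, for $\delta<\lambda$ zero or a limit, partition the vertices. Well-order each of them by the inductive hypothesis, and concatenate these orders. Every vertex then has at most $\partial$ earlier neighbors.
\end{proof}

We turn to the consistency of $\Refl$. An ideal on $\omega_n$ is \emph{uniform} if it contains all sets of size less than $\aleph_n$. It is \emph{$\aleph_1$-dense} if its quotient algebra has a dense subset of size $\aleph_1$. Eskew and Hayut \cite{EsH} proved, relative to a huge cardinal, that the GCH is consistent with the existence of a uniform, countably complete, $\aleph_1$-dense ideal on $\omega_n$ for every $n\ge1$.

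The next claim is the version for countable edges of the transfer of chromatic numbers of graphs studied in \cite{FL,EsH}.

\begin{claim}\label{transfer}
Suppose that $\omega_2$ and $\omega_3$ carry uniform, countably complete, $\aleph_1$-dense ideals. Then every $\aleph_1$-tame hypergraph on $\omega_3$ with countable edges has chromatic number at most $\aleph_2$.
\end{claim}

\begin{proof}
It suffices to prove the following for $n=2$ and $n=3$.

\smallskip
$(*)$ If $H$ is a hypergraph on $\omega_n$ with countable edges, and $\chi(H\rest\beta)\le\aleph_{n-2}$ for all $\beta<\omega_n$, then $\chi(H)\le\aleph_{n-1}$.

\smallskip
Let $I$ be the ideal on $\omega_n$, and let $D$ be a dense family of $\aleph_1$ positive sets. Choose colorings $c_\beta:\beta\to\omega_{n-2}$ with no monochromatic edge.

A countably complete $\aleph_2$-saturated ideal is precipitous (see \cite{For}). So forcing with $\mathcal P(\omega_n)/I$ gives a generic ultrapower $j:V\to M$ with $M$ transitive. The forcing preserves $\omega_2$, so $j(\omega_1)=\omega_1^M\le\omega_2^V$. Thus $j(\omega_{n-2})\le\omega_{n-1}^V$ for both values of $n$.

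For $k<\omega_n$, the function $\beta\mapsto c_\beta(k)$ is defined $I$-almost everywhere. Choose $A_k\in D$ and $\gamma_k<\omega_{n-1}$ such that $A_k$ forces this function to represent $\gamma_k$. Color $k$ by $(A_k,\gamma_k)$.

Let $Y$ be a countable set of color $(A,\gamma)$. For $k,k'\in Y$ we have $c_\beta(k)=c_\beta(k')$ for $I$-almost all $\beta\in A$. By countable completeness there is $\beta$ such that $Y\subseteq\beta$ and $c_\beta$ is constant on $Y$. So $Y$ is not an edge.
\end{proof}

\begin{corollary}\label{dense}
Suppose that $2^{\aleph_0}=\aleph_1$, $2^{\aleph_1}=\aleph_2$, and the hypothesis of Claim \ref{transfer} holds. Then in $V$, and in every extension of $V$ with the same subsets of $\omega_3$:
\begin{enumerate}
\item[(a)] $\oplus(\aleph_0,\aleph_3)$ holds;
\item[(b)] every graph of countable list-chromatic number has coloring number at most $\aleph_4$.
\end{enumerate}
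\end{corollary}

\begin{proof}
Take $(\kappa,\theta,\sigma,\partial)=(\aleph_0,\aleph_1,\aleph_2,\aleph_3)$. Claim \ref{transfer} gives $\Refl$. As $\aleph_3^{\aleph_0}=\aleph_3$, the hypergraphs and colorings mentioned in $\Refl$ are coded by subsets of $\omega_3$. So \eqref{par} and $\Refl$ persist in the extension, and Theorem \ref{bound} applies there.
\end{proof}

From now on $\partial$ is any regular uncountable cardinal. In its pcf form \cite{Sh1052}, a failure of $\oplus(\kappa,\partial)$ consists of finite sets $\mathfrak a_i$ of regular cardinals, for $i<\partial$, such that the union of any $\kappa$ of them has $\max\pcf$ at least $\lambda=\sup\bigcup_i\mathfrak a_i$.

\begin{definition}\label{ptype}
Let $\BB$ be the Boolean completion of $(\PP,\le)$. The triple $(\PP,\le,\le^*)$ is of \emph{Prikry type} if $\le^*$ is a suborder of $\le$, and for all $p\in\PP$ and $b\in\BB$ some $q\le^*p$ decides $b$.

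If $\BB_i$ is a complete subalgebra of $\BB$, we write $G_i$ for its generic filter and $W_i$ for $V[G_i]$. We write $W$ for the extension by $\BB$.
\end{definition}

\begin{theorem}\label{prikry}
Let $(\PP,\le,\le^*)$ be of Prikry type, with $\le^*$ closed under decreasing sequences of length at most $2^\partial$. Let $\langle\BB_i:i<\partial\rangle$ be a weakly decreasing sequence of complete subalgebras of $\BB$, let $\dot{\mathfrak a}_i$ be $\BB_i$-names, and let $\lambda$ be an ordinal. Suppose it is forced that $\lambda$ is a cardinal and that for every $i<\partial$:
\begin{enumerate}
\item[(a)] $\mathfrak a_i$ is a nonempty finite set of regular cardinals above $\partial^+$;
\item[(b)] in $W_i$, the quotient $\BB/G_i$ has the $\min(\mathfrak a_i)$-chain condition;
\item[(c)] in $W_i$, $(\max\mathfrak a_i)^\partial<\lambda$.
\end{enumerate}
Then in $W$ there is an unbounded $Z\subseteq\partial$ such that every bounded subset of $Z$ is a countable union of sets $A$ satisfying
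\[\max\pcf\Bigl(\bigcup_{i\in A}\mathfrak a_i\Bigr)<\lambda.\]
In particular, if $\kappa^+<\partial$, or if $\kappa<\partial$ and $\cf\kappa>\aleph_0$, then some $A$ of size $\kappa$ satisfies this inequality.
\end{theorem}

Clauses (b) and (c) say that the part of the forcing which acts below $\mathfrak a_i$ can be split off. They put no restriction on the power of any cardinal in $W$ itself.

\begin{proof}
Any $2^\partial$ statements are decided by a single $\le^*$-extension of a given condition. So $\PP$ adds no subsets of $\partial$.

\smallskip
\emph{Stage A.} Below any condition we can find $p$ that decides all the numbers $n_i=|\mathfrak a_i|$. For $A\subseteq\partial$ let $T_A=\{(i,l):i\in A,\ l<n_i\}$. For $t=(i,l)\in T_\partial$, let $\dot\lambda_t$ be a $\BB_i$-name for a member of $\mathfrak a_i$, which is its $l$-th member if there is one.

We may assume that $p$ also decides, for each $S\subseteq T_\partial$, whether $\pcf\{\lambda_t:t\in S\}\subseteq\lambda$. Let $I\in V$ be the ideal of those $S$ for which $p$ forces this. It suffices to find an unbounded $Z\subseteq\partial$ such that

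\smallskip
$(*)_1$ for every $k\in Z$, the set $T_{Z\cap k}$ is a countable union of members of $I$.

\smallskip
Indeed, if $T_{Z\cap k}$ is the increasing union of sets $S_n\in I$, then $Z\cap k$ is the union of the sets $\{i\in Z\cap k:T_{\{i\}}\subseteq S_n\}$, and $p$ forces that these are as required.

\smallskip
\emph{Stage B.} Let $G^*\ni p$ be $V$-generic for $(\PP,\le^*)$, and work in $V[G^*]$. This model has no new $\partial$-sequences of elements of $V$. Let $U$ be the set of $b\in\BB$ that lie above a member of $G^*$.

\smallskip
$(*)_2$ $U$ is an ultrafilter on $\BB$, closed under meets of at most $\partial$ elements.

Any $\partial$ elements of $\BB$ are decided by a $\le^*$-dense set of conditions, hence by a single member of $G^*$.

\smallskip
For names of ordinals, write $x<_Uy$ if $\|x<y\|\in U$, and identify $x$ with $y$ if $\|x=y\|\in U$. By $(*)_2$ this is a well-ordering, since a descending $\omega$-sequence of names would be forced to descend by a member of $U$. Let
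\begin{align*}
L_i&=\text{the $\BB_i$-names for ordinals below }\max\mathfrak a_i,\\
\Lambda_i&=\text{the $\BB_i$-names for ordinals below }\lambda,
\end{align*}
both ordered by $<_U$. Let $\ell_i$ be the order type of $L_i$.

There is an unbounded $Z\subseteq\partial$ on which $i\mapsto\ell_i$ is nondecreasing. To get it, choose at each step an index with the least value of $\ell$ among the indices above all those chosen so far. Note that $Z\in V$.

Suppose that $(*)_1$ fails at $k\in Z$, and put $T=T_{Z\cap k}$. Let $J\in V$ be the countably complete ideal on $T$ generated by $I\cap\mathcal P(T)$. It is proper, and it is still a countably complete ideal in $W$ and in $W_k$. We shall map $\Lambda_k$ increasingly into a proper initial segment of itself, which is impossible.

\smallskip
\emph{Stage C.} The pcf theorem \cite[Chapter I]{Shg} says that $\prod\mathfrak a/J_{<\lambda}[\mathfrak a]$ is $\lambda$-directed when $\mathfrak a$ is a set of regular cardinals above $|\mathfrak a|^+$. Repetitions among the $\lambda_t$ are handled by taking suprema. So $p$ forces that $\prod_{t\in T}\lambda_t$ is $\lambda$-directed modulo $J$.

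\smallskip
$(*)_3$ In $V$ there are, for $t=(i,l)\in T$, $\BB_i$-names $\dot F_t$ for functions from $\lambda$ to $\lambda_t$ such that $p$ forces
\[\eta<\xi<\lambda\ \Longrightarrow\ \{t\in T:F_t(\eta)\ge F_t(\xi)\}\in J.\]

We choose the names $\dot F_t(\xi)$ by recursion on $\xi$. Let $\dot g$ name a member of $\prod_t\lambda_t$ which $p$ forces to be a strict upper bound, modulo $J$, of the earlier functions $t\mapsto F_t(\eta)$. By (b), in $W_i$ the quotient allows fewer than $\lambda_t$ values for $\dot g(t)$. As $\lambda_t$ is regular, their supremum is below $\lambda_t$. Let $\dot F_t(\xi)$ be a $\BB_i$-name for this supremum.

\smallskip
Now let $x\in\Lambda_k$ and $t=(i,l)\in T$. Since $i<k$ we have $\BB_k\subseteq\BB_i$, and therefore $\dot F_t(x)\in L_i$.

\smallskip
$(*)_4$ If $x<_Uy$ in $\Lambda_k$, then $\dot F_t(x)<_U\dot F_t(y)$ for all $t$ outside a set in $J$.

Let $S$ be the set of $t$ for which this fails. By $(*)_2$, some member of $U$ below $p$ forces both $x<y$ and $F_t(x)\ge F_t(y)$ for all $t\in S$. So $S\in J$ by $(*)_3$.

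\smallskip
\emph{Stage D.} In $W_k$ the relation $<_J$ on the functions from $T$ to $\max\mathfrak a_k$ is well-founded. By (c) there are fewer than $\lambda$ such functions, and $\lambda$ is a cardinal. So the range of the rank function of $<_J$ is an ordinal below $\lambda$. Let $\dot r$ and $\dot\rho$ be $\BB_k$-names for this rank function and its range. Then $\dot\rho\in\Lambda_k$.

For $i\in Z\cap k$ we have $\ell_i\le\ell_k$, so in $V[G^*]$ there is an order embedding $e_i:L_i\to L_k$. Given $x\in\Lambda_k$, choose names representing $e_i(\dot F_t(x))$ for $t=(i,l)\in T$. This sequence of $\BB_k$-names belongs to $V$. It therefore yields a $\BB_k$-name $\dot s_x$ for a function from $T$ to $\max\mathfrak a_k$.

If $x<_Uy$, then $(*)_4$ and $(*)_2$ give $\|\dot s_x<_J\dot s_y\|\in U$. Hence
\[\dot r(\dot s_x)<_U\dot r(\dot s_y)<_U\dot\rho.\]
So $x\mapsto\dot r(\dot s_x)$ maps the well-order $\Lambda_k$ increasingly into its initial segment below $\dot\rho$. This contradiction proves $(*)_1$.

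\smallskip
For the last assertion of the theorem, take a bounded subset of $Z$ of size $\kappa^+$ in the first case, and of size $\kappa$ in the second. One of its countably many pieces has size at least $\kappa$.
\end{proof}

\end{document}
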